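\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\numberwithin{equation}{section}

\begin{document}
\title[Syzygies of coverings over a rational surface]{On the syzygies of coverings over an anticanonical rational surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{syzygies, projective normality, cyclic covering, adjoint divisor}

\begin{abstract}
Let $S$ be a rational surface with $|-K_S|\neq\emptyset$, and let $\pi:X\to S$ be a ramified cyclic covering such that $X$ is normal or $K_X$ is nef. We prove that $K_X+\pi^*L$ satisfies Property $(N_p)$ whenever $L$ has degree at least $p+3$ on every curve of $S$. The same holds for normal abelian coverings whose canonical class comes from $S$. The bound is optimal for every $p$ and every degree of $\pi$, and the statement is false for arbitrary rational surfaces. This extends the theorems of Rajaguru--Song and of Song, which concern $p=0$ and $\dim|-K_S|\ge1$.
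\end{abstract}

\maketitle

\section{Introduction}
Let $\mathcal L$ be an ample line bundle on a complex projective variety $X$, and regard
\[
R(\mathcal L)=\bigoplus_{q\ge0}H^0(X,\mathcal L^{\otimes q})
\]
as a module over $\operatorname{Sym}H^0(X,\mathcal L)$. If this module is generated by $1$, then $\mathcal L$ is \emph{normally generated}. In that case $\mathcal L$ is very ample, and one can go on to ask about the equations of $X$ and their relations. We say that $\mathcal L$ satisfies \emph{Property $(N_p)$} if it is normally generated and, for $1\le j\le p$, the $j$-th term of the minimal free resolution of $R(\mathcal L)$ is generated in degree $j+1$. Thus $(N_1)$ adds that the ideal of $X$ is generated by quadrics, and $(N_2)$ that their relations are generated by linear ones. For surfaces, much of the work on these properties has been guided by the following (cf.~\cite{EL93}).

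\begin{conjecture}[Mukai]\label{mukai}
For an ample divisor $A$ on a smooth projective surface $X$, the divisor $K_X+mA$ satisfies $(N_p)$ when $m\ge p+4$.
\end{conjecture}

Ein and Lazarsfeld \cite{EL93} treated very ample $A$, and Bangere and Lacini \cite{BL} ample and base point free $A$. Gallego and Purnaprajna \cite{GP01} proved the conjecture for \emph{anticanonical} rational surfaces, those with $|-K_S|\ne\emptyset$.

Rajaguru and Song \cite{RS} studied minimal, possibly singular, double coverings $\pi:X\to S$ of a rational surface with $\dim|-K_S|\ge1$. They showed that $K_X+\pi^*L$ is normally generated if $K_S+L$ is nef and $L\cdot C\ge3$ for all curves $C$. Over the same surfaces $S$, Song \cite{Song} extended this to cyclic coverings which are smooth and nonruled or have nef canonical class. Here, as in \cite{Song}, a \emph{ramified cyclic covering} of degree $r\ge2$ is the surface $t^r=\gamma$ in the total space of a line bundle $B$, where $\gamma$ defines a curve $\Gamma\in|rB|$. It satisfies $K_X=\pi^*(K_S+(r-1)B)$.

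We prove the following.

\begin{theorem}\label{main}
Let $S$ be a rational surface with $|-K_S|\neq\emptyset$. Let $\pi:X\to S$ be a ramified covering of one of two kinds:
\begin{enumerate}
\item[(a)] $X$ is normal, $\pi$ is Galois with abelian group, and $\omega_X$ is the pullback of a line bundle on $S$ (every normal cyclic covering is of this kind);
\item[(b)] $\pi$ is a cyclic covering, with arbitrary singularities, and $K_X$ is nef.
\end{enumerate}
Let $p\ge0$, and let $L$ be a divisor on $S$ with $L\cdot C\ge p+3$ for every curve $C$. Then $K_X+\pi^*L$ is very ample and satisfies $(N_p)$.
\end{theorem}

The case $p=0$ contains the main theorems of \cite{RS} and \cite{Song}. Even in that case the anticanonical curve no longer has to move, and a normal cyclic covering needs no further assumption. For divisors coming from $S$ we obtain Conjecture \ref{mukai}, with the bound lowered by one.

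\begin{corollary}\label{multiples}
Let $\pi:X\to S$ be a normal ramified cyclic covering of an anticanonical rational surface. If $A$ is ample and $N$ is nef on $S$, then $K_X+\pi^*(mA+N)$ satisfies $(N_p)$ for all $m\ge p+3$.\qed
\end{corollary}

When $X$ is smooth, $A$ is base point free and $N=0$, the corollary is also a case of \cite[Theorem 1.2]{BL}, which we do not use. Theorem \ref{main} asks for no decomposition of $L$. It allows, for instance, $\pi^*L$ to have degree $p+3$ on an elliptic curve, whereas a sum of $p+3$ ample and base point free divisors has degree at least $2p+6$ there.

For every $p$ and every degree of $\pi$, the number $p+3$ cannot be lowered in the theorem or in the corollary, even for smooth minimal $X$ (Example \ref{sharp}). The hypothesis $|-K_S|\ne\emptyset$ cannot be dropped from the theorem (Example \ref{nonanti}). We do not decide whether it can be dropped from the corollary, nor whether the theorem holds for all finite coverings.

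The proof begins, as in \cite{RS}, by pushing down to $S$. Write $K_X+\pi^*L=\pi^*G$. For each nontrivial summand $\OO_S(-B)$ of $\pi_*\OO_X$, we must show that the weight one Koszul groups $K_{j,1}(G-B;G)$ vanish for $j\le p$. We restrict to a curve in $|G|$ and apply a version, for incomplete linear series, of a theorem of Niu and Park \cite{NP}. This succeeds if $H^1(-B)$ restricts injectively to an anticanonical curve. If it does not, we find a nonzero nef class $P$ with $P\cdot K_S=0$. Repeated adjunction then produces a smooth rational curve $Z$ with $P\cdot Z>0$ such that subtracting $Z$ from $G-B$ costs only one unit of positivity. The restriction argument applies to $G-B-Z$, and this suffices.

Conventions and notation: the ground field is $\mathbb C$, and $S$ is smooth and projective, of Picard number $\rho(S)$. A \emph{curve} on $S$ is a nonzero effective divisor. Divisors and line bundles are identified and written additively, and $\equiv$ is numerical equivalence. A linear series is \emph{$k$-very ample} if every subscheme of length at most $k+1$ imposes independent conditions on it.

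Section 2 contains the vanishing theorem on curves. Section 3 deals with divisors on $S$ and constructs the curve $Z$. Section 4 describes the divisors attached to a covering and constructs the class $P$. Section 5 contains the proof of Theorem \ref{main} and the examples.

\section{Preliminaries}
For a graded module $R$ over $\operatorname{Sym}V$, let $K_{j,q}(R;V)$ be the homology of
\[
\textstyle\bigwedge^{j+1}V\otimes R_{q-1}\to\bigwedge^{j}V\otimes R_{q}\to\bigwedge^{j-1}V\otimes R_{q+1}.
\]
When $R=\bigoplus_{q\ge0}H^0(F+qG)$ and $V=H^0(G)$ for line bundles $F$ and $G$, we write $K_{j,q}(F;G)$. Property $(N_p)$ for $G$ means that $K_{j,q}(0;G)=0$ for $j\le p$ and $q\ge2$. If $G$ is base point free and $M_G$ is the kernel of $V\otimes\OO\to G$, then for $q\ge1$ there is an inclusion
\begin{equation}\label{kernel}
K_{j,q}(F;G)\subseteq H^1\big(\textstyle\bigwedge^{j+1}M_G\otimes\OO(F+(q-1)G)\big),
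\end{equation}
which is an equality if $H^1(F+(q-1)G)=0$. See \cite{Green} and \cite[\S1]{EL93}.

\begin{lemma}\label{subspace}
Let $V'\subseteq V$ be a subspace. If $K_{j,q}(R;V')=0$ for $j\le p$ and $q\ge2$, then $K_{j,q}(R;V)=0$ in the same range.
\end{lemma}
\begin{proof}
We may assume $\dim V/V'=1$. Then there is an exact sequence $K_{j,q}(R;V')\to K_{j,q}(R;V)\to K_{j-1,q}(R;V')$.
\end{proof}

The next proposition is Green's $H^0$-lemma \cite{Green} when $p=0$, and it is due to Niu and Park \cite[Theorem 1.3]{NP} when $W=H^0(F)$. We need arbitrary $W$ because $X$ may be irregular.

\begin{proposition}\label{curve}
Let $F$ and $G$ be line bundles on a smooth connected projective curve $C$, and put $V=H^0(G)$. Let $W\subseteq H^0(F)$ be $p$-very ample, and assume $h^1(G-F)\le\dim W-p-2$. Then
\[
\textstyle\bigwedge^{p+1}V\otimes W\to\bigwedge^pV\otimes H^0(F+G)\xrightarrow{\ \partial\ }\bigwedge^{p-1}V\otimes H^0(F+2G)
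\]
is exact.
\end{proposition}

The proof combines the duality and dimension count of \cite{NP} with projection from general points, as in \cite{GL}. Put $n=p+1$. On the symmetric product $C_n$, let $\cE_F$ be the bundle with fibre $H^0(F|_\xi)$ at $\xi$, and let $\cN_F=\det\cE_F$. For $x\in C$, let $X_x=x+C_{n-1}\subset C_n$. We use the following standard facts (see \cite[\S2]{NP}).
\begin{enumerate}
\item $\omega_{C_n}=\cN_{K_C}$, and $\cN_F\otimes\cN_{F'}\otimes\cN_{F''}^{-1}=\cN_{F+F'-F''}$.
\item $\cN_F(-X_x)=\cN_{F-x}$, and $\cN_F|_{X_x}$ is the bundle $\cN_{F-x}$ of $C_{n-1}$.
\item $H^i(\cN_F)=\bigwedge^{n-i}H^0(F)\otimes\operatorname{Sym}^iH^1(F)$. This is zero for $i<n-h^0(F)$.
\item $H^0(\cE_F\otimes\cN_G)=\ker\partial$, and the Koszul differential into this space is induced by the evaluation map $H^0(F)\otimes\OO\to\cE_F$ (Voisin; see \cite[Lemma 1.1]{EL15}).
\end{enumerate}

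\begin{lemma}\label{taut}
Let $F_1,\dots,F_b,Q$ be line bundles on $C$ with $h^0(Q)\le b$. Then
\[
H^i(C_n,\cE_{F_1}\otimes\dots\otimes\cE_{F_b}\otimes\cN_Q)=0\quad\text{for } i<n-b.
\]
\end{lemma}
\begin{proof}
By (3) we may assume $0<b<n$. Let $\mathcal Z\subset C^b\times C_n$ be the intersection of the $b$ divisors $\{(x,\xi):x_k\in\xi\}$. It is the $b$-fold fibre product of the universal divisor over $C_n$. So it has codimension $b$, and $\OO_{\mathcal Z}$ is resolved by the Koszul complex of these divisors. The groups in question are the hypercohomology groups of the perfect complex
\[
\mathscr G=(F_1\boxtimes\dots\boxtimes F_b)\otimes R\mathrm{pr}_{1*}(\OO_{\mathcal Z}\otimes\mathrm{pr}_2^*\cN_Q)
\]
on $C^b$.

The derived fibre of $\mathscr G$ at $x=(x_1,\dots,x_b)$ computes the hypercohomology of the Koszul complex of $X_{x_1},\dots,X_{x_b}$, twisted by $\cN_Q$. Let $y$ be the reduced divisor with support $\{x_1,\dots,x_b\}$, and let $d=\deg y$. The $d$ distinct divisors $X_{x_k}$ meet transversally in $y+C_{n-d}$, and the remaining $b-d$ equations vanish there. By (2), the twisted Koszul complex is therefore quasi-isomorphic to a sum of bundles $\cN_{Q-y-y'}$ on $C_{n-d}$, with $y'\ge0$, placed in degrees between $d-b$ and $0$. By (3), the derived fibre has no cohomology in degrees less than $n-b-h^0(Q-y)$.

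An irreducible subvariety of $C^b$ of codimension $c$ dominates a product of $b-c$ of the factors. At its general point $y$ thus contains $b-c$ general points of $C$, so $h^0(Q-y)\le c$. Near such a point, the dual complex $\mathscr G^\vee$ has no cohomology sheaves in degrees greater than $c-(n-b)$. Hence
\[
\dim\operatorname{Supp}\mathcal H^j(\mathscr G^\vee)\le 2b-n-j
\]
for all $j$, and $\mathbb H^m(\mathscr G^\vee\otimes\omega_{C^b})=0$ for $m>2b-n$. Serre duality gives $\mathbb H^i(\mathscr G)=0$ for $i<n-b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
The map $W\otimes\OO\to\cE_F$ is surjective. Let $\cM$ be its kernel. By (4) it is enough to show $H^1(\cM\otimes\cN_G)=0$. Put $a=\dim W-n-1$ and $Q=K_C+F-G$, so that $h^0(Q)\le a$. As $\cM$ has rank $a+1$, we have $\cM^\vee=\bigwedge^a\cM\otimes\cN_F$. By (1) and Serre duality, we must prove $H^{n-1}(\bigwedge^a\cM\otimes\cN_Q)=0$. We prove this for $\cM^{\otimes a}$, of which $\bigwedge^a\cM$ is a direct summand.

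If $x$ is not a base point of $W$, there is an exact sequence of complexes in degrees $0$ and $1$,
\[
0\to[W(-x)\otimes\OO\to\cE_{F-x}]\to[W\otimes\OO\to\cE_F]\to[\OO\to\OO_{X_x}]\to0,
\]
whose last term is quasi-isomorphic to $\OO(-X_x)$. Repeat this with $\dim W$ general points. In the derived category, $\cM$ is then a successive extension of line bundles $\OO(-X_x)$ and one object $\cE_{F'}[-1]$. Choose the general points independently for the $a$ factors. Then $\cM^{\otimes a}\otimes\cN_Q$ is a successive extension of objects
\[
\cE_{F_1}\otimes\dots\otimes\cE_{F_b}\otimes\cN_{Q-z}[-b],\qquad 0\le b\le a,
\]
where $z$ consists of $a-b$ general points. Since $h^0(Q-z)\le b$, Lemma \ref{taut} shows that none of these has cohomology in degrees less than $n$.
\end{proof}

\section{Rational curves and ample divisors on anticanonical rational surfaces}
From now on $S$ is an anticanonical rational surface. We write $K=K_S$ and fix $D\in|-K|$, which may be reducible or nonreduced. We first collect some known facts.

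\begin{lemma}\label{basic}
\begin{enumerate}
\item A nef divisor $N$ is effective. If $N\cdot D\ge1$ then $H^1(N)=0$, and if $N\cdot D\ge2$ then $N$ is base point free.
\item A divisor $F$ of positive degree on every curve is ample, and $H^0(F)\to H^0(F|_D)$ is surjective.
\item If $\rho(S)\ge3$, the closed cone of curves is generated by the $(-1)$-curves and by its part on which $K\ge0$.
\item If a line bundle on $D$ has degree zero on every component and has a nonzero section, then it is trivial and has $h^0=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is \cite[Corollary II.3, Theorem III.1]{Harbourne}. (2) follows from (1), the Nakai--Moishezon criterion and Kodaira vanishing. (3) is Mori's cone theorem. For (4), let $D=D_1+D_2$ be a sum of two curves. Then $h^1(\OO_{D_1})=h^0(-D_2)=0$, so $D_1\cdot D_2=2\chi(\OO_{D_1})>0$. Thus $D$ is numerically connected, and Ramanujam's lemma \cite[\S II.12]{BHPV} applies.
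\end{proof}

The next criterion is obtained by the method of Reider \cite{Reider} and Beltrametti--Sommese \cite{BS}; compare \cite{DR} for del Pezzo surfaces. We give the proof because $F-K$ need not be nef.

\begin{lemma}\label{kva}
Assume $\rho(S)\ge3$. Let $F$ be ample, with $F\cdot D\ge k+2$ and $F\cdot C\ge k$ for every curve $C$. Then $F$ is $k$-very ample.
\end{lemma}
\begin{proof}
By Lemma \ref{basic}, $H^1(F)=0$ and $J=K+F$ is nef. Suppose that the assertion fails. Choose a subscheme $\xi$ of minimal length $\ell\le k+1$ with $H^1(I_\xi(F))\ne0$. Serre duality gives a nonsplit extension
\[
0\to\OO_S\to\mathscr E\to I_\xi(F-K)\to0,
\]
and $\mathscr E$ is locally free by the minimality of $\xi$. We have
\[
c_1(\mathscr E)^2-4c_2(\mathscr E)=J^2+4F\cdot D-4\ell>0.
\]
By Bogomolov's theorem, $\mathscr E$ has a saturated invertible subsheaf $\OO_S(F-K-C)$ such that $F-K-2C$ lies in the positive cone, that is, has positive square and positive degree on ample divisors. This subsheaf cannot lie in $\OO_S$. So we may take $C$ to be a curve containing $\xi$, and computing $c_2$ gives
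\begin{equation}\label{reider}
C\cdot(F-K-C)\le\ell\le k+1.
\end{equation}

If $H^0(K+C)=0$, then $C\cdot(K+C)\le-2$ by Riemann--Roch, which contradicts \eqref{reider}. So $C'=K+C$ is effective or zero, and
\[
C\cdot(F-K-C)=F\cdot D+J\cdot C'-C'^2.
\]
If $C'^2\le0$, then $J\cdot C'\ge C'^2$ because $J$ is nef. If $C'^2>0$, then both $C'$ and $J-2C'=F-K-2C$ lie in the positive cone, so $J\cdot C'>2C'^2$. In both cases \eqref{reider} is contradicted.
\end{proof}

For a finite subscheme $\zeta$, let $c_F(\zeta)$ denote the rank of $H^0(F)\to H^0(F|_\zeta)$.

\begin{corollary}\label{conditions}
Assume $\rho(S)\ge3$ and $F\cdot C\ge p+2$ for every curve $C$. Let $\zeta\subset D$ have finite length $\ell\ge p+3$. Then $c_F(\zeta)\ge p+2$. If moreover $F\cdot D\ge p+3$ and $\max\{\ell,F\cdot D\}\ge p+4$, then $c_F(\zeta)\ge p+3$.
\end{corollary}
\begin{proof}
If $F\cdot D\ge p+4$, then $F$ is $(p+2)$-very ample and we are done. Otherwise $F\cdot D<2(p+2)$, so $D$ is integral, of arithmetic genus one. If $\ell>F\cdot D$, no nonzero section of $F|_D$ vanishes on $\zeta$, and $c_F(\zeta)=F\cdot D$ by Lemma \ref{basic}(2). In the remaining case $\ell=F\cdot D=p+3$, and $F$ is $(p+1)$-very ample.
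\end{proof}

We end the section by constructing the auxiliary rational curve.

\begin{proposition}\label{Z}
Let $P\not\equiv0$ be a nef $\mathbb R$-divisor with $P\cdot D=0$. Suppose that $F\cdot D\ge p+3$ and $F\cdot C\ge p+2$ for every curve $C$. Then there is a smooth rational curve $Z$ such that
\begin{enumerate}
\item $P\cdot Z>0$; in particular $Z$ is not a component of $D$;
\item either $Z\cdot D=1$, or $Z\cdot D=0$ and $K^2<0$;
\item $(F-Z)\cdot C\ge p+1$ for every curve $C$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider birational morphisms $\sigma:S\to S'$ onto smooth surfaces, together with a nef divisor $N'$ on $S'$. Put $D'=\sigma_*D\in|-K_{S'}|$. We require that
\[
P\equiv\sigma^*P',\qquad N'\cdot D'\ge p+3,\qquad F\sim\sigma^*N'+\Theta,
\]
where $P'$ is nef and $\Theta\ge0$ is supported on $\sigma^*D'$. We start from $\sigma=\mathrm{id}$ and $N'=F$. Since $P'\cdot D'=0$, the Hodge index theorem gives $K_{S'}^2\le0$, so $\rho(S')\ge10$.

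There are two operations that preserve the requirements. If $N'$ is positive on all $(-1)$-curves, replace it by $N'+K_{S'}$. This divisor is nef by Lemma \ref{basic}(3), and its degree on $D'$ is $N'\cdot D'-K_{S'}^2$. If some $(-1)$-curve is orthogonal to both $N'$ and $P'$, contract it. The first operation lowers the degree of the nef divisor $\sigma^*N'$ with respect to a fixed ample divisor. The second leaves $\sigma^*N'$ unchanged and lowers $\rho(S')$. So the process stops, and at that point there is a $(-1)$-curve $e\subset S'$ with $N'\cdot e=0$ and $P'\cdot e>0$.

Let $Z$ be the strict transform of $e$. Then (1) holds, $Z$ is not a component of $\sigma^*D'$, and $Z\cdot\sigma^*D'=1$. As $D\le\sigma^*D'$, we have $Z\cdot D\in\{0,1\}$. If $Z\cdot D=0$, then $\sigma$ is not an isomorphism, so $K^2<0$. This proves (2).

Put $N=\sigma^*N'$. Riemann--Roch gives $h^0(N)\ge2$, and $N|_Z$ is trivial, so $N-Z$ is effective. Let $C$ be an integral curve and $\mu=C\cdot Z$. If $\mu\le1$, then (3) is clear. Suppose $\mu\ge2$. Then $C$ is not a component of $\sigma^*D'$, so $F\cdot C\ge N\cdot C$. Since $H^1(K+C)=0$, the system $|K+C+Z|$ cuts out the complete series of degree $\mu-2$ on $Z$. Its moving part $M$, which is nef and possibly zero, therefore has $M\cdot Z=\mu-2$. Using $N\cdot Z=0$, we get
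\[
F\cdot C\ge N\cdot(C+Z)\ge N\cdot D+N\cdot M\ge p+3+Z\cdot M=p+1+\mu.
\]
This proves (3).
\end{proof}

\section{Coverings over anticanonical rational surfaces}
Call a divisor $B$ \emph{fractional} if $B\equiv\Delta$ for a $\mathbb Q$-divisor $\Delta$ with coefficients in $[0,1)$. For an integral curve $C$ we then have
\begin{equation}\label{frac}
B\cdot C\ge0\ \text{ if } C^2\ge0,\qquad B\cdot C>C^2\ \text{ if } C^2<0.
\end{equation}

\begin{proposition}\label{structure}
In the situation of Theorem \ref{main}, we can write
\[
K_X+\pi^*L=\pi^*G,\qquad\pi_*\OO_X=\OO_S\oplus\bigoplus_{i=1}^{r-1}\OO_S(-B_i),
\]
where each $B_i$ is numerically equivalent to a nonzero effective $\mathbb Q$-divisor. With $F_i=G-B_i$, the following hold.
\begin{enumerate}
\item $G$ is ample and $G\cdot D\ge p+3$.
\item On every curve, $F_i$ has degree at least $p$, $p+1$ or $p+2$, according as $\rho(S)=1$, $\rho(S)=2$ or $\rho(S)\ge3$. If $K^2\le0$, then $F_i\cdot D\ge p+3$.
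\item If $\rho(S)\ge3$, then $B_i$ is fractional or $K+B_i$ is nef.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\lambda=3,2,1$ in the three cases of (2). By the cone theorem, $K+\frac{\lambda}{p+3}L$ is nef. Hence every curve $C$ satisfies
\begin{equation}\label{adjoint}
(K+L)\cdot C\ge\tfrac{p+3-\lambda}{p+3}\,L\cdot C\ge p+3-\lambda.
\end{equation}

In case (b), $B_i=iB$ and $G=L+N$, where $N=K+(r-1)B$ is nef. This gives (1). Each $F_i$ is a convex combination of $G$ and $K+L$, which gives (2). We have $K+B_i=sN+(1-s)K$ with $0<s\le1$. Its degree on a $(-1)$-curve is an integer greater than $-1$, so (3) follows from Lemma \ref{basic}(3).

In case (a), $\pi_*\OO_X$ splits into eigensheaves, and the divisors $B_i$ are fractional and nonzero \cite[\S2]{Pardini}. Write $\omega_X=\pi^*(K+B)$ and put $B_0=0$. Duality and the projection formula give
\[
\bigoplus_{i\ge0}\OO_S(K+B_i)\simeq\pi_*\omega_X\simeq\bigoplus_{i\ge0}\OO_S(K+B-B_i).
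\]
By the Krull--Schmidt theorem, the classes $B-B_i$ are a permutation of the classes $B_i$. In particular $B\not\equiv0$. So $G=K+L+B$ and all the $F_i$ have the form $F=K+L+B'$ with $B'$ fractional.

Let $C$ be integral. If $C^2\ge0$, then $F\cdot C\ge p+3-\lambda$ by \eqref{frac} and \eqref{adjoint}. If $C^2<0$, then $(K+B')\cdot C>(K+C)\cdot C\ge-2$, so $F\cdot C\ge p+2$. When $\rho(S)\le2$ it follows that $G\cdot C\ge p+1$; on $\PP^2$ we use $B\not\equiv0$ here. As $-K$ is then a sum of at least three curves, (1) holds.

Finally let $\rho(S)\ge3$ and suppose $F\cdot D=p+2$. Then $D$ is integral, and $B'\cdot D<D^2$ because $L\cdot D\ge p+3$. By \eqref{frac}, $D^2>0$. So $B'\cdot D=0$, and equality holds in \eqref{adjoint} for $C=D$. The nef class $L+(p+3)K$ is thus orthogonal to $D$, and it is zero by the Hodge index theorem. Hence $D$ is ample and $B'\equiv0$. This cannot happen for $F=G$ or when $K^2\le0$, which completes (1) and (2).
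\end{proof}

For a divisor $B$, put
\[
T(B)=\ker\big(H^1(\OO_S(-B))\to H^1(\OO_D(-B))\big),\qquad\tau(B)=\dim T(B).
\]
The number $\tau(B)$ will be the error term when we restrict to a curve. The next lemma shows how to remove it. Its second half uses holomorphic $1$-forms in the manner of Castelnuovo and de Franchis.

\begin{lemma}\label{P}
Suppose that $B$ is fractional or $K+B$ is nef, and that $\tau(B)>0$. Then there is a nef $\mathbb R$-divisor $P\not\equiv0$ with $P\cdot D=0$ such that every smooth rational curve $Z$ with $P\cdot Z>0$ satisfies one of the following:
\begin{enumerate}
\item $\tau(B+Z)=0$;
\item $\tau(B+Z)=1$, $Z\cdot D=0$ and $B\cdot D=K^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $K+B$ be nef, and take $P=K+B$. Since $h^1(P)=h^1(-B)>0$, we have $P\not\equiv0$, and $P\cdot D=0$ by Lemma \ref{basic}(1). Thus $B\cdot D=K^2$. For small $\varepsilon>0$ the divisor $P+\varepsilon Z$ is nef and big, so $H^1(K+P+Z)=0$ by Kawamata--Viehweg vanishing. As $\omega_D$ is trivial, we obtain
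\[
\tau(B+Z)\le h^1(P+Z)\le h^1(\OO_D(P+Z))=h^0(\OO_D(-P-Z)).
\]
By Lemma \ref{basic}(4), the last number is at most $1$, and it is $0$ if $Z$ meets $D$.

Now let $B\equiv\Delta$ be fractional, and let $m$ be the least positive integer for which $m\Delta$ is integral. Then $m\Delta\in|mB|$. Let $f:Y\to S$ be an equivariant resolution of the normalized covering obtained by taking an $m$-th root $t$ of the equation of $m\Delta$. By \cite[\S3]{EV},
\[
f_*\OO_Y=\bigoplus_{j=0}^{m-1}\OO_S(-jB+\lfloor j\Delta\rfloor).
\]
So $\eta\mapsto t\cdot f^*\eta$ embeds $H^1(-B)$ in an eigenspace of $H^1(\OO_Y)$.

For $0\ne\eta\in T(B)$, represent $t\cdot f^*\eta$ by $\bar\alpha_\eta$, where $\alpha_\eta$ is a holomorphic $1$-form. Let $\theta_\eta$ be the class of $\sqrt{-1}\,\alpha_\eta\wedge\bar\alpha_\eta$. It is nonzero, nef and invariant under the covering group. Its degree on an integral curve $E\subset Y$ is zero whenever $t\cdot f^*\eta$ restricts to zero on $E$. This holds in particular for the curves contracted by $f$. An invariant class is the sum of a pullback from $S$ and a combination of contracted curves. As these curves have negative definite intersection matrix, $\theta_\eta=f^*P_\eta$ for a nonzero nef $\mathbb R$-divisor $P_\eta$. For an integral curve $C\subset S$ we have
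\begin{equation}\label{restrict}
\eta|_C=0\ \Longrightarrow\ P_\eta\cdot C=0.
\end{equation}
In particular $P_\eta\cdot D=0$. Also $P_\eta\cdot\Delta=0$, because $t$ vanishes over $\Delta$.

We claim that the classes $P_\eta$ are all proportional. If not, $P_\eta\cdot P_{\eta'}>0$ for some $\eta,\eta'$, by the Hodge index theorem. Then $\alpha_\eta\wedge\alpha_{\eta'}\ne0$, so $H^2(\OO_Y)\ne0$ and hence $H^2(f_*\OO_Y)\ne0$. By duality, $K+jB-\lfloor j\Delta\rfloor$ is effective for some $j$. Thus
\[
j\Delta-\lfloor j\Delta\rfloor\equiv D+D_1
\]
with $D_1\ge0$ integral. All components on either side are orthogonal to the nef and big class $P_\eta+P_{\eta'}$, so they are numerically independent. The two sides are therefore equal as divisors. This is impossible, since the coefficients on the left are less than $1$.

Let $P$ be any one of the $P_\eta$, and let $P\cdot Z>0$. By \eqref{restrict}, $T(B)$ injects into $H^1(\OO_Z(-B))$. This group is then nonzero, and $Z\simeq\PP^1$, so $H^0(\OO_Z(-B))=0$. Hence $H^1(-B-Z)\to H^1(-B)$ is injective. It maps $T(B+Z)$ to classes in $T(B)$ that vanish on $Z$. Therefore $T(B+Z)=0$.
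\end{proof}

\section{Proof of the main theorem}
In the next three statements, $G$ is an ample divisor on $S$ with $G\cdot D\ge p+3$. It is base point free, and we let $C_0\in|G|$ be a general member, which is smooth and connected. For $F=0$, part (1) of the first lemma is contained in \cite[Theorem 1.3]{GP01}.

\begin{lemma}\label{section}
Let $F$ be zero or ample.
\begin{enumerate}
\item $K_{j,q}(F;G)=0$ for $j\le p$ and $q\ge2$.
\item Suppose that $F$ is $p$-very ample, that $H^0(F-G)=0$, and that
\[
c_F(C_0\cap D)\ge p+2+\tau(G-F).
\]
Then $K_{j,1}(F;G)=0$ for $j\le p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R=\bigoplus_{q\ge0}H^0(F+qG)$, and let $s$ be the equation of $C_0$. It is a nonzerodivisor on $R$, and $H^1(\OO_S)=0$, so
\[
K_{j,q}(F;G)=K_{j,q}\big(R/sR;H^0(G|_{C_0})\big).
\]
By Lemma \ref{basic}(1), $(R/sR)_q=H^0((F+qG)|_{C_0})$ for $q\ge1$.

(1) By adjunction, $\deg G|_{C_0}=2g(C_0)-2+G\cdot D\ge2g(C_0)+1+p$. Green's theorem \cite[Theorem 4.a.1]{Green} says that $G|_{C_0}$ then satisfies $(N_p)$. By \eqref{kernel},
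\[
H^1\big(C_0,\textstyle\bigwedge^{j+1}M_{G|_{C_0}}\otimes\OO_{C_0}(G)\big)=0\quad\text{for } j\le p.
\]
This vanishing persists after twisting by the effective divisor $(F+(q-2)G)|_{C_0}$, and \eqref{kernel} gives the assertion.

(2) The space $W=H^0(F)=(R/sR)_0$ is the kernel of the connecting map $H^0(F|_{C_0})\to H^1(F-G)$. Let $U=H^0((F-D)|_{C_0})$ be the space of sections of $F|_{C_0}$ vanishing on $C_0\cap D$. On $U$ the connecting map factors through $H^1(F-G-D)$, so it takes values in $T(G-F)$. Therefore
\[
\dim U\le\dim(U\cap W)+\tau(G-F)\le\dim W-p-2.
\]
Since $K_{C_0}=(G-D)|_{C_0}$, we have $\dim U=h^1((G-F)|_{C_0})$. Now apply Proposition \ref{curve} for each $j\le p$.
\end{proof}

\begin{lemma}\label{small}
Suppose that $S=\PP^2$ and $\deg F\ge p$, or that $\rho(S)=2$ and $F\cdot C\ge p+1$ for every curve $C$. Then $K_{j,1}(F;G)=0$ for $j\le p$.
\end{lemma}
\begin{proof}
Let $A$ be the very ample divisor of degree $1$ on a line, or on a fibre and a minimal section, respectively. Then $G-A$ is nef, so $H^1(M_G)=H^2(M_G(-A))=0$. By Castelnuovo--Mumford regularity, $H^0(M_G(A))\otimes\OO_S(-A)\to M_G$ is surjective. Its kernel $M'$ has $H^1(M'(A))=H^2(M')=0$, so $M'(2A)$ is globally generated.

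Hence $M_G^{\otimes n}$ is a quotient of a sum of copies of $\OO_S(-nA)$, with kernel a quotient of a sum of copies of $\OO_S(-(n+1)A)$. For $n\le p+1$ we have $H^1(F-nA)=H^2(F-(n+1)A)=0$. This is clear on $\PP^2$, and on a ruled surface it holds because $F-nA$ is nef. So $H^1(M_G^{\otimes n}(F))=0$, and \eqref{kernel} applies.
\end{proof}

The following is the central step.

\begin{proposition}\label{weightone}
Assume $\rho(S)\ge3$. Let $G=F+B$, where $B\not\equiv0$ is fractional or $K+B$ is nef. Suppose that $F\cdot C\ge p+2$ for every curve $C$, and that $F\cdot D\ge p+3$ if $K^2\le0$. Then $K_{j,1}(F;G)=0$ for $j\le p$.
\end{proposition}
\begin{proof}
The scheme $\zeta=C_0\cap D$ has length $G\cdot D\ge p+3$. Also $B$ has positive degree on ample divisors, so $H^0(-B)=0$. There are two cases.

\smallskip
Case I: $\tau(B)=0$. The divisor $F$ is $p$-very ample by Lemma \ref{kva}, and $c_F(\zeta)\ge p+2$ by Corollary \ref{conditions}. So Lemma \ref{section}(2) applies.

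\smallskip
Case II: $\tau(B)>0$. Take $P$ from Lemma \ref{P}. The Hodge index theorem gives $K^2\le0$, so $F\cdot D\ge p+3$. Take $Z$ from Proposition \ref{Z}. Then $F-Z$ is ample and $(F-Z)\cdot D\ge p+2$, so $F-Z$ is $p$-very ample by Lemma \ref{kva}. We claim that
\begin{equation}\label{count}
c_{F-Z}(\zeta)\ge p+2+\tau(B+Z).
\end{equation}
By Lemma \ref{basic}(2), both $c_F$ and $c_{F-Z}$ can be computed with sections on $D$.

If $Z\cdot D=1$, then $\tau(B+Z)=0$, and $Z\cap D$ is a reduced point $x$, which the general curve $C_0$ avoids. The sections of $(F-Z)|_D$ are those of $F|_D$ that vanish at $x$. By Corollary \ref{conditions},
\[
c_{F-Z}(\zeta)\ge c_F(\zeta\cup\{x\})-1\ge p+2.
\]
If $Z\cdot D=0$, then $K^2<0$ and $c_{F-Z}(\zeta)=c_F(\zeta)\ge p+2$. This suffices unless we are in case (2) of Lemma \ref{P}. In that case $F\cdot D=G\cdot D-K^2\ge p+4$, so $c_F(\zeta)\ge p+3$. This proves \eqref{count}.

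Lemma \ref{section}(2) and \eqref{kernel} now give
\[
H^1\big(\textstyle\bigwedge^{j+1}M_G\otimes\OO_S(F-Z)\big)=0\quad\text{for } j\le p.
\]
It remains to prove the same vanishing with $\OO_Z(F)$ in place of $\OO_S(F-Z)$.

We check that $G-Z$ is nef. On a component $C$ of $D$ we have $Z\cdot C\le1\le G\cdot C$. Any other integral curve $C$ has $K\cdot C\le0$, and so $C^2\ge-2$. Then $B\cdot C\ge-1$, by \eqref{frac} or by the nefness of $K+B$. Hence $(G-Z)\cdot C\ge(F-Z)\cdot C-1\ge0$.

As $(G-Z)\cdot D>0$, it follows that $H^1(G-Z)=0$. So $H^0(G)\to H^0(G|_Z)$ is surjective, and $M_G|_Z$ is a sum of line bundles of degrees $0$ and $-1$ on $Z\simeq\PP^1$. Since $F\cdot Z\ge p+2$, the bundle $\bigwedge^{j+1}M_G\otimes\OO_Z(F)$ has no $H^1$ for $j\le p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use the notation of Proposition \ref{structure}. Put $V'=H^0(S,G)$ and $R=R(\pi^*G)$. Since $H^0(-B_i)=0$, the projection formula gives
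\[
K_{j,q}(R;V')=K_{j,q}(0;G)\oplus\bigoplus_{i=1}^{r-1}K_{j,q-1}(F_i;G).
\]
Let $j\le p$ and $q\ge2$. Each $F_i$ is zero or ample. By Lemma \ref{section}(1), the only summands that could be nonzero are the $K_{j,1}(F_i;G)$. These vanish by Lemma \ref{small} if $\rho(S)\le2$, and by Proposition \ref{weightone} if $\rho(S)\ge3$.

By Lemma \ref{subspace}, the vanishing persists when $V'$ is enlarged to $H^0(X,\pi^*G)$. Thus $\pi^*G=K_X+\pi^*L$ satisfies $(N_p)$. Being ample and normally generated, it is very ample.
\end{proof}

A Horikawa surface $X$, that is, a minimal surface of general type with $K_X^2=2p_g-4$, is the minimal resolution of a double covering $X'$ of a surface $S$ which is $\PP^2$ or rational ruled. The singularities of $X'$ are rational double points \cite{Horikawa}. Let $f:X\to S$ be the composite map.

\begin{corollary}
Let $X$ be a Horikawa surface and $A$ an ample divisor on $S$. For $m\ge p+3$, the system $|K_X+mf^*A|$ maps $X$ onto a copy of $X'$ embedded with Property $(N_p)$.
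\end{corollary}
\begin{proof}
The resolution is crepant, so the adjoint divisors on $X$ and $X'$ have the same section ring. Apply Corollary \ref{multiples} to $X'$.
\end{proof}

We finish with two examples. Both use \cite[Theorem 1.1]{EGHP}: if an embedding of $X$ satisfies $(N_p)$ with $p\ge1$, and a linear space $\Lambda$ of dimension at most $p$ meets $X$ in a finite scheme, then that scheme has length at most $\dim\Lambda+1$.

\begin{example}\label{sharp}
Let $S$ be the blowing up of the base points of a general pencil of plane cubics. Let $\Phi\in|-K|$ be a general fibre and $e$ an exceptional curve. Then $A=e+2\Phi$ is ample and $A\cdot\Phi=1$. Let $\pi:X\to S$ be the cyclic covering of degree $r\ge2$ branched along $r$ general fibres. The surface $X$ is smooth, and $K_X=(r-2)\pi^*\Phi$ is nef. We show that $\mathcal L=K_X+(p+2)\pi^*A$ fails $(N_p)$.

The curve $\pi^{-1}(\Phi)$ consists of $r$ elliptic curves, each of $\mathcal L$-degree $p+2$. Let $E$ be one of them. If $p=0$, then $\mathcal L$ is not very ample. Let $p\ge1$, and suppose that $(N_p)$ holds. By Lemma \ref{basic}(1), $\mathcal L-\pi^*\Phi$ is base point free, so the linear span of $E$ meets $X$ only inside $\pi^{-1}(\Phi)$. A general hyperplane of this span has dimension at most $p$ and meets $X$ in a finite scheme of length at least $p+2$. This is a contradiction.
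\end{example}

\begin{example}\label{nonanti}
We show that the statement of Theorem \ref{main} fails for $p=4$ over a suitable rational surface. Let $S$ be the blowing up of $\PP^1\times\PP^1$ at twelve very general points. Let $f_1,f_2$ be the rulings, $E$ the sum of the exceptional curves, and $N=2f_1+3f_2-E$. Then $N^2=0$ and $K\cdot N=2$. We claim that $h^0(K+7N)\le8$ and that $N\cdot C>0$ for every curve $C$.

We specialize in the manner of Nagata \cite{Nagata}. Let $S_0$ be the surface obtained when the points are very general on a very general curve of type $(2,3)$. The strict transform $Q\in|N|$ of this curve is nef and has genus two, and the restrictions of $f_1,f_2,E$ to $Q$ are independent in $\operatorname{Pic}Q$. Restricting $K+mQ$ to $Q$ for $1\le m\le7$ gives $h^0(K+7N)\le2+6$ on $S_0$, and hence on $S$.

Suppose that $N\cdot C\le0$ for a curve $C\subset S$. Summing over all permutations of the points gives a nonzero effective class $M$ in the span of $f_1,f_2,E$ with $N\cdot M\le0$. On $S_0$ it is the sum of a multiple $kQ$ and an effective divisor disjoint from $Q$. By the independence above, $M=kN$. So $kN$ is effective for every position of the points.

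On $S_0$, let $s$ be the equation of $Q$. Since $N|_Q$ is not torsion, $H^0(kN)=\mathbb Cs^k$, and multiplication by $s^{k-1}$ is injective on $H^1(N)$. Now move one of the points transversally to $Q$. The obstruction $o\in H^1(N)$ to extending $s$ to first order is nonzero, because a general line bundle of degree one on $Q$ has no sections. So the obstruction $ks^{k-1}o$ to extending $s^k$ is nonzero. But $h^0(kN)=1$ on all nearby surfaces, so $s^k$ extends by Grauert's theorem. This contradiction proves the claim.

Thus $L=7N$ has degree at least $7$ on every curve. The divisor $H=K+L$ has $d=H^2=24$ and $h=H\cdot K=10$, while $K^2=-4$ and $c_2=16$. By the trisecant formula of Le Barz (see \cite[\S4.3]{Lehn}), the tautological bundle $H^{[3]}$ on the Hilbert scheme $S^{[3]}$ satisfies
\[
6\,s_6(H^{[3]})=d^3-30d^2+224d-3d(5h+K^2-c_2)+192h+56K^2-40c_2=816.
\]
A bundle of rank three generated by eight sections has $s_6=0$. So some subscheme $\xi$ of length three imposes dependent conditions on $|H|$.

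Let $\pi:X\to S$ be a double covering branched along a smooth member of $|2B|$, with $B$ sufficiently ample. Then $X$ is smooth and minimal, and
\[
H^0(K_X+\pi^*L)=H^0(H+B)\oplus H^0(H).
\]
If $K_X+\pi^*L$ is very ample, the scheme $\pi^{-1}(\xi)$ of length six spans a linear space of dimension at most four. This space meets $X$ in a finite scheme, because $I_\xi(H+B)$ is globally generated. Hence $K_X+\pi^*L$ fails $(N_4)$. Here $L$ is not ample, so the example does not bear on Conjecture \ref{mukai}.
\end{example}

\begin{thebibliography}{EGHP05}
\bibitem[BHPV04]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven. \emph{Compact complex surfaces}, second edition. Springer, 2004.
\bibitem[BL23]{BL} P. Bangere and J. Lacini. Syzygies of adjoint linear series on projective varieties. arXiv:2302.02517.
\bibitem[BS91]{BS} M. Beltrametti and A. J. Sommese. Zero cycles and $k$th order embeddings of smooth projective surfaces. \emph{Sympos. Math.} 32 (1991), 33--48.
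\bibitem[DR96]{DR} S. Di Rocco. $k$-very ample line bundles on del Pezzo surfaces. \emph{Math. Nachr.} 179 (1996), 47--56.
\bibitem[EGHP05]{EGHP} D. Eisenbud, M. Green, K. Hulek and S. Popescu. Restricting linear syzygies: algebra and geometry. \emph{Compos. Math.} 141 (2005), 1460--1478.
\bibitem[EL93]{EL93} L. Ein and R. Lazarsfeld. Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension. \emph{Invent. Math.} 111 (1993), 51--67.
\bibitem[EL15]{EL15} L. Ein and R. Lazarsfeld. The gonality conjecture on syzygies of algebraic curves of large degree. \emph{Publ. Math. IH\'ES} 122 (2015), 301--313.
\bibitem[EV92]{EV} H. Esnault and E. Viehweg. \emph{Lectures on vanishing theorems}. Birkh\"auser, 1992.
\bibitem[GL88]{GL} M. Green and R. Lazarsfeld. Some results on the syzygies of finite sets and algebraic curves. \emph{Compos. Math.} 67 (1988), 301--314.
\bibitem[GP01]{GP01} F. J. Gallego and B. P. Purnaprajna. Some results on rational surfaces and Fano varieties. \emph{J. Reine Angew. Math.} 538 (2001), 25--55.
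\bibitem[Gre84]{Green} M. Green. Koszul cohomology and the geometry of projective varieties. \emph{J. Differential Geom.} 19 (1984), 125--171.
\bibitem[Har97]{Harbourne} B. Harbourne. Anticanonical rational surfaces. \emph{Trans. Amer. Math. Soc.} 349 (1997), 1191--1208.
\bibitem[Hor76]{Horikawa} E. Horikawa. Algebraic surfaces of general type with small $c_1^2$, I. \emph{Ann. of Math.} 104 (1976), 357--387.
\bibitem[Leh99]{Lehn} M. Lehn. Chern classes of tautological sheaves on Hilbert schemes of points on surfaces. \emph{Invent. Math.} 136 (1999), 157--207.
\bibitem[Nag59]{Nagata} M. Nagata. On the 14-th problem of Hilbert. \emph{Amer. J. Math.} 81 (1959), 766--772.
\bibitem[NP24]{NP} W. Niu and J. Park. Effective gonality theorem on weight-one syzygies of algebraic curves. arXiv:2405.13446.
\bibitem[Par91]{Pardini} R. Pardini. Abelian covers of algebraic varieties. \emph{J. Reine Angew. Math.} 417 (1991), 191--213.
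\bibitem[Rei88]{Reider} I. Reider. Vector bundles of rank 2 and linear systems on algebraic surfaces. \emph{Ann. of Math.} 127 (1988), 309--316.
\bibitem[RS15]{RS} B. Rajaguru and L. Song. On the projective normality of double coverings over a rational surface. arXiv:1512.06312.
\bibitem[Son16]{Song} L. Song. On the projective normality of cyclic coverings over a rational surface. arXiv:1612.06520.
\end{thebibliography}
\end{document}
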